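\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathsf W}
\newcommand{\kk}{\mathsf k}
\newcommand{\mm}{\mathsf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[CONDITIONAL PRINCIPLES FOR SUPER-THIN SETS]{CONDITIONAL PRINCIPLES FOR SUPER-THIN SETS: FROM SPECIFIC ENTROPY TO BASS MARTINGALES.}
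\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A large sample of Brownian paths is conditioned to have its empirical measure close to the martingale laws with two given marginals. All these laws have infinite relative entropy. We prove a Gibbs conditioning principle for this constraint, in any dimension and without discretizing the paths. The limit minimizes an explicit cost of the volatility, which depends on the enlargement through a single exponent. One end of the family is the Bass martingale. The other is the minimizer of the specific relative entropy.
\end{abstract}

\section{\bf Introduction}

Let $X_1,X_2,\ldots$ be independent Brownian motions in $\R^d$ on the time interval $[0,1]$. Denote their law by $\W$, and set $L_n=\frac1n\sum_{i\le n}\delta_{X_i}$. Given that $L_n$ is close to a convex set $C$, finitely many particles are expected to become independent, with the law that minimizes the relative entropy $H(\cdot\mid\W)$ on $C$. This is the Gibbs conditioning principle. We refer to \cite{Csi} for sets with nonempty interior, to Cattiaux and Gozlan \cite{CG} for thin sets with shrinking enlargements $C^{\ep_n}$, and to \cite{CCR} for infinitely many constraints. When marginal laws are prescribed, the limit is a Schr\"odinger bridge or a Nelson process: conditioning changes the drift.

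Volatility calibration asks for a change of the diffusion coefficient instead. Here $C$ is the set of \emph{martingale} laws with prescribed marginals. The entropy is identically $+\infty$ on $C$, which is \emph{super-thin} in the language of \cite{CG}, and the principle predicts nothing.

Avellaneda, Friedman, Holmes and Samperi \cite{AFHS} proposed to minimize a renormalized entropy of trinomial trees. In dimension one and for a moment constraint, Cattiaux and Gozlan \cite[Section 6]{CG} obtained this minimizer as a conditional limit. Their particles are trees, and the cost retains a parameter of the tree. The minimizer is assumed to be unique, and its modulus of continuity enters the conditioning event. This leaves the original question open: \emph{what do the Brownian particles themselves do, when $L_n$ is conditioned to approach $C$?}

We answer this question when $C^\ep$ is the quadratic Wasserstein enlargement for a norm of Sobolev type. The conditional law converges to the unique element of $C$ that minimizes
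$$\E\int_0^1\tr\ell_\gamma(\s_t)\,dt ,$$
where $\s_t$ is the volatility matrix and
\begin{equation}\label{cost}
\ell_\gamma(s)=\frac{\sin\pi\gamma}{\pi}\int_0^\infty\min_{r>0}\Big\{h(r)+\frac a2(r-s)^2\Big\}\frac{da}{a^{1+\gamma}},\qquad h(r)=\frac{r^2-1}2-\log r .
\end{equation}
For the Sobolev norm of order $\varsigma<1/2$ the exponent is $\gamma=1/(2-2\varsigma)$. Norms of critical order give $\gamma=1$ and $\ell_1(s)=\frac12(s-1)^2$. As $\gamma\to0$, $\ell_\gamma$ tends to $h$.

Both ends are well known. The cost $\ell_1$ defines the martingale Benamou--Brenier problem \cite{BBHK,HT}. Its solution is the stretched Brownian motion, which is a Bass martingale for irreducible marginals \cite{Bass,BBST} and is used for calibration \cite{CHL}. Our theorem gives it the statistical meaning that the Schr\"odinger bridge has: it is the most likely motion of Brownian particles that are seen to be almost a calibrated martingale. The cost $h$ is Gantert's functional for the specific relative entropy \cite{Gan}, obtained from discrete time entropies and used for calibration in \cite{BCL}.

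F\"ollmer \cite{Fo} compared these two costs by a transport inequality. Other specific divergences appear in \cite{BZ,BDRZ}, and \cite{BBBL,HPT} connect martingale transport to Schr\"odinger problems. To our knowledge, none of these works obtains its optimizer by conditioning a Brownian sample.

\smallskip
Section \ref{S2} contains the notation and the main results. Section \ref{S3} solves the limiting problem and proves a compactness property for it.

Section \ref{S4} is the core of the paper. It gives the exact asymptotics of the entropy of the enlarged constraint. For a constant volatility this is a Gaussian computation, one Fourier mode at a time, of the kind familiar from small ball estimates and from \cite{Gel}. The difficulty is to compete against all calibrated martingales. These may oscillate at any scale or approximate jumps, and the couplings may anticipate.

In Section \ref{S5} we derive the deviation bounds and the conditional principle, with explicit $\ep_n$. Section \ref{S6} treats the examples, and shows that the limit does depend on the norm.

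\section{\bf Notation and main results.}\label{S2}

Let $E=C([0,1],\R^d)$. We fix two probability measures $\mu_0,\mu_1$ on $\R^d$ with finite second moments, in convex order ($\mu_0\le_c\mu_1$), and set
$$v=\int|x|^2d\mu_1-\int|x|^2d\mu_0 .$$
$\W$ is the Wiener measure with initial law $\mu_0$. The constraint is the convex set
$$C=\{Q\in M_1(E):\ Q\text{ is the law of a martingale }M,\ M_0\sim\mu_0,\ M_1\sim\mu_1\}.$$
By L\'evy's theorem, an element of $C$ which is absolutely continuous with respect to $\W$ equals $\W$. So $C$ is super-thin unless $\mu_1=\mu_0*\mathcal N(0,I)$. \emph{We exclude this trivial case throughout.}

For matrices, $S:S'=\tr(S^{T}S')$ and $|S|^2=S:S$. Functions of symmetric matrices are defined by spectral calculus. The letter $c$ denotes constants that may change.

\subsection{The enlargements}
Put $e_0=1$ and, for $k\ge1$, $e_k=\sqrt2\cos2\pi kt$ and $e_{-k}=\sqrt2\sin2\pi kt$. For $x\in E$ define, by integration by parts,
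$$\xi_k(x)=\int_0^1e_k\,dx,\qquad \mm(x)=\int_0^1\Big(\frac12-t\Big)dx_t .$$
Thus $\xi_0(x)=x_1-x_0$, and $\mm(x)$ is the mean of the bridge $x^\circ_t=x_t-(1-t)x_0-tx_1$. We use the norm
\begin{equation}\label{norm}
\|x\|^2=|x_0|^2+|\mm(x)|^2+\sum_{k\in\Z}w_k|\xi_k(x)|^2 ,
\end{equation}
under the following standing assumption, where $0<\gamma\le1$.

\smallskip\noindent
(H$_\gamma$)\quad \emph{The sequence $w$ is positive, even, summable, nonincreasing in $|k|$, and regularly varying with index $-1/\gamma$.}

\smallskip
Summability is exactly the condition for Brownian paths to have finite norm. For $w_0=1$ and $w_k=(2\pi k)^{-2}$ we have $\gamma=1/2$ and
$$\|x\|^2=|x_0|^2+|x_1-x_0|^2+\int_0^1|x^\circ_t|^2dt .$$
The coordinates in \eqref{norm} embed the paths of finite norm in a separable Hilbert space $\mathcal H$. Let $\D$ be the quadratic Wasserstein distance on $\mathcal H$, and
$$C^\ep=\{P\in M_1(E):\ \D(P,C)\le\ep\},\qquad H(C^\ep\mid\W)=\inf_{P\in C^\ep}H(P\mid\W).$$

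Since $e_k^2+e_{-k}^2=2$, a continuous square integrable martingale $R$ satisfies
\begin{equation}\label{iso}
\sum_kf_k\,\E|\xi_k(R)|^2=\Big(\sum_kf_k\Big)\E|R_1-R_0|^2
\end{equation}
for every even sequence $f\ge0$. In particular $\E\|R\|^2\le c\,\E|R_1|^2$ if $R_0=0$.

\subsection{The results}
Define $\ell_\gamma$ by \eqref{cost} for $0<\gamma<1$, and $\ell_1(s)=\frac12(s-1)^2$. If $Q\in C$ has bracket $d\langle M\rangle_t=\s_t^2dt$, with $\s_t$ symmetric and nonnegative, set
$$I_\gamma(Q)=\E_Q\int_0^1\tr\ell_\gamma(\s_t)\,dt .$$
Set $I_\gamma(Q)=+\infty$ if the bracket is not absolutely continuous.

\begin{proposition}\label{limit}
$I_\gamma$ has a unique minimizer $Q_\gamma$ on $C$, and $I^*_\gamma=I_\gamma(Q_\gamma)$ is finite and positive.
\end{proposition}

Here is the conditional principle.

\begin{theorem}\label{main}
Assume that $\mu_1$ has a moment of some order $p>2$. Let $\ep_n\to0$ satisfy, for some $\theta\in(0,1)$,
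\begin{equation}\label{speed}
\ep_n^{-2}\sum_{|k|>(\log n)^\theta}w_k\longrightarrow0 .
\end{equation}
Then $\W^{\otimes n}(L_n\in C^{\ep_n})>0$ for large $n$, and for every $q\ge1$
$$\Law\big(X_1,\ldots,X_q\ \big|\ L_n\in C^{\ep_n}\big)\longrightarrow Q_\gamma^{\otimes q}$$
in quadratic Wasserstein distance on $\mathcal H^q$. Moreover there are $\ep_n'\sim\ep_n$ and $c$ such that, for large $n$,
\begin{equation}\label{dev}
H(C^{\ep_n}\mid\W)\le-\frac1n\log\W^{\otimes n}(L_n\in C^{\ep_n})\le H(C^{\ep'_n}\mid\W)+c .
\end{equation}
\end{theorem}

The theorem rests on the asymptotics of the entropy, for which second moments suffice. For $\kappa>0$ let
$$N(\kappa)=\sum_k\frac{\kappa w_k}{1+\kappa w_k},\qquad V(\kappa)=\inf_P\Big\{H(P\mid\W)+\frac\kappa2\D(P,C)^2\Big\}.$$

\begin{theorem}\label{entropy}
\begin{enumerate}
\item $V(\kappa)/N(\kappa)\to I^*_\gamma$ as $\kappa\to\infty$.
\item If $\kappa_j\to\infty$ and $H(P_j\mid\W)+\frac{\kappa_j}2\D(P_j,C)^2\le(1+o(1))V(\kappa_j)$, then $\D(P_j,Q_\gamma)\to0$.
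\end{enumerate}
\end{theorem}

\begin{remark}
Convergence in total variation is impossible, since $Q_\gamma$ is not absolutely continuous with respect to $\W$. We do not treat the uniform norm or priors with a nonconstant volatility. We do not know whether \eqref{speed} is close to necessary.
\end{remark}

\section{\bf The limiting problem.}\label{S3}

\subsection{The cost}
For $s\ge0$ let
$$\varphi(s)=\max_{r>0}\Big\{rs-h(r)-\frac{s^2}2\Big\},\qquad r(s)=\frac{s+\sqrt{s^2+4}}2 .$$
The maximum is attained at $r=r(s)\in[1,1+s]$. One finds
$$\varphi(s)=\log r(s)+\frac s{2r(s)},\qquad\varphi'(s)=\frac1{r(s)} .$$
So $\varphi$ is concave and increasing, $\varphi(0)=0$, $\varphi'(0)=1$, and $\varphi$ grows logarithmically. Taking $U=s\,r(s)$ shows that
\begin{equation}\label{dual}
\inf_{U>0}\Big\{\frac{s^2}{2U}+\frac12\log(1+U)\Big\}\le\varphi(s).
\end{equation}
For $a>0$ write $b=b(a)=a/\sqrt{1+a}$, so that $a=b^2+a/(1+a)$. Replacing $r$ by $r/\sqrt{1+a}$ gives
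\begin{equation}\label{mode}
\min_{r>0}\Big\{h(r)+\frac a2(r-s)^2\Big\}=\frac{a\,s^2}{2(1+a)}+\frac12\log(1+a)-\varphi(bs).
\end{equation}

For a function $\Psi$ of $a$, set
$$[\Psi]=\frac{\sin\pi\gamma}\pi\int_0^\infty\Psi(a)\frac{da}{a^{1+\gamma}}\quad(\gamma<1),\qquad[\Psi]=\lim_{a\to0}\frac{\Psi(a)}a\quad(\gamma=1).$$
Then $[a/(1+a)]=1$ and $[\log(1+a)]=1/\gamma$. Hence, for all $\gamma\in(0,1]$,
\begin{equation}\label{split}
\ell_\gamma(s)=\frac{s^2}2+\frac1{2\gamma}-g(s),\qquad g(s)=[\varphi(bs)].
\end{equation}
The function $g$ is continuous, concave, increasing and unbounded. It vanishes at $0$ and is $C^1$ on $(0,\infty)$. For $\gamma=1$, $g(s)=s$. Consequently $\Gamma(S)=\tr g(S)$ is concave and nondecreasing on nonnegative matrices, and Klein's inequality reads
\begin{equation}\label{klein}
\Gamma(S)\le\Gamma(\rho)+g'(\rho):(S-\rho)\qquad(S\ge0,\ \rho>0).
\end{equation}

\begin{lemma}\label{RV}
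Let $\Psi$ be piecewise continuous, with $|\Psi(a)|\le c\log(1+a)$, and suppose that $\Psi(a)/a$ has a limit at $0$. Then $N(\kappa)^{-1}\sum_k\Psi(\kappa w_k)\to[\Psi]$. Moreover $\log\kappa=o(N(\kappa))$ and $N(\kappa)=o(\kappa)$.
\end{lemma}

\begin{proof}
The counting function $\mathsf n(x)=\#\{k:xw_k>1\}$ is regularly varying with index $\gamma$ \cite[Theorem 1.5.12]{BGT}. So the measure $\mathsf n(\kappa)^{-1}\sum_k\delta_{\kappa w_k}$ gives $(a,\infty)$ a mass that tends to $a^{-\gamma}$. By Potter's bounds \cite[Theorem 1.5.6]{BGT}, for any $\eta>0$ and large $\kappa$ this mass is at most $c\max(a^{-\gamma-\eta},a^{-\gamma+\eta})$.

If $\gamma<1$, it follows that $\mathsf n(\kappa)^{-1}\sum_k\Psi(\kappa w_k)\to\gamma\int\Psi(a)a^{-1-\gamma}da$. We divide by the same statement for $a/(1+a)$.

If $\gamma=1$, Fatou's lemma gives $N(\kappa)/\mathsf n(\kappa)\to\infty$. For any $\eta>0$ the terms with $\kappa w_k>\eta$ contribute $O(\mathsf n(\kappa))$, so only the behavior of $\Psi$ at $0$ remains.

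The last two claims follow from $N\ge\mathsf n/2$ and from dominated convergence.
\end{proof}

\subsection{Existence and uniqueness}
As in \cite{BBHK}, we realize all competitors with one Brownian motion. Let $M_0\sim\mu_0$ and let $B$ be an independent standard Brownian motion. Let $\A$ be the set of square integrable processes $\s$, predictable for the filtration of $(M_0,B)$ and with symmetric nonnegative values, such that
$$\Law\Big(M_0+\int_0^1\s\,dB\Big)\le_c\mu_1 .$$
This is a closed convex subset of $L^2(\PP\otimes dt)$. It contains $0$, and $\E\int|\s|^2\le v$ on it. The functional $\G(\s)=\E\int_0^1\Gamma(\s_t)dt$ is concave and continuous. It therefore attains its maximum $\G^*$ on $\A$.

\begin{lemma}\label{sat}
The maximizer $\s^*$ is unique, and $M_0+\int_0^1\s^*dB$ has law $\mu_1$.
\end{lemma}

\begin{proof}
Let $\s$ be a maximizer, and suppose that $M_1=M_0+\int_0^1\s dB$ does not have law $\mu_1$. By Strassen's theorem \cite{Str} there is $Y\sim\mu_1$ with $\E[Y\mid M_1]=M_1$. For some coordinate $l$, the indicator $\chi$ of $\{Y^l>M^l_1\}$ is not almost surely zero. Then
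$$\E[Y\mid M_1,\chi]=M_1+J(M_1)\big(\chi-\pi(M_1)\big),\qquad\pi(x)=\E[\chi\mid M_1=x].$$
Here $J\ne0$ where $\pi>0$, and we take $J=0$ elsewhere. The law of this variable is $\le_c\mu_1$.

Let $\mathbf n=J/|J|$. Given $M_1$, realize $\chi$ as the indicator that $\mathbf n\cdot B'_1$ exceeds a suitable level, where $B'$ is a new Brownian motion. Then $J(\chi-\pi)=\int_0^1\s'dB'$, where $\s'$ is a positive multiple of $\mathbf n\mathbf n^T$ on $\{J\ne0\}$ and vanishes elsewhere.

Run the first martingale in time $1-\eta$ and the second in time $\eta$. By Brownian scaling this defines an element of $\A$, whose value is at least
$$(1-\eta)\G^*+\eta\,\E\int_0^1\Gamma(\s'_t/\sqrt\eta)\,dt .$$
The last expectation tends to infinity as $\eta\to0$, because $g$ is unbounded. This contradicts maximality.

So every maximizer has terminal law $\mu_1$, and lies on the sphere $\E\int|\s|^2=v$. The maximizers form a convex set, which must be a single point.
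\end{proof}

\begin{proof}[Proof of Proposition \ref{limit}]
Let $Q_\gamma$ be the law of $M^*=M_0+\int\s^*dB$. If $Q\in C$ has volatility $\s$, then $M=M_0+\int\s dB$ on an extension of the space. By \eqref{split},
$$I_\gamma(Q)=\frac v2+\frac d{2\gamma}-\E\int_0^1\Gamma(\s_t)dt .$$
The projection $\bar\s$ of $\s$ on the filtration of $(M_0,B)$ satisfies $M_0+\int_0^1\bar\s dB=\E[M_1\mid M_0,B]$. So $\bar\s\in\A$, and Jensen's inequality gives $\E\int\Gamma(\s)\le\G(\bar\s)\le\G^*$. Equality forces $\bar\s=\s^*$. Then $\s$ and $\bar\s$ have the same norm, and $\s=\s^*$. Thus $Q_\gamma$ is the unique minimizer, and
\begin{equation}\label{Istar}
I_\gamma^*=\frac v2+\frac d{2\gamma}-\G^* .
\end{equation}
Finally $\ell_\gamma(s)>0$ for $s\ne1$, and $\W\notin C$. Hence $I_\gamma^*>0$.
\end{proof}

\subsection{Compactness}\label{S33}
Let $m\ge2$ be a power of $2$. Put $t_i=i/m$, $J_i=[t_i,t_{i+1}]$ and $\delta=m^{-1/4}$. For $M\sim Q\in C$, with its own filtration $(\F_t)$, define
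$$\tau_i=t_{i+1}\wedge\inf\{t\ge t_i:|M_t-M_{t_i}|\ge\delta\},\qquad D_i=M_{\tau_i}-M_{t_i},$$
$$\Sigma_i=m\,\E[D_iD_i^T\mid\F_{t_i}],\qquad\G_m(Q)=\frac1m\sum_{i<m}\E\,\Gamma(\Sigma_i^{1/2}).$$
The stopping prevents an approximate jump from being counted as volatility. Note that
\begin{equation}\label{bad}
\frac1m\sum_i\E\tr\Sigma_i\le v,\qquad\frac1m\sum_i\PP(\tau_i<t_{i+1})\le\frac v{m\delta^2}=v\delta^2 .
\end{equation}

We call \emph{elementary} a matrix process $\rho$ that is constant on the intervals of a dyadic partition, where it is a bounded continuous function of $M_0$ and of the past of $B$. Elementary processes are dense among square integrable predictable ones. By projection, the same holds for processes with values in a given closed convex set.

\begin{proposition}\label{compact}
If $Q_j\in C$ and $m_j\to\infty$, then $\limsup_j\G_{m_j}(Q_j)\le\G^*$. If moreover $\G_{m_j}(Q_j)\to\G^*$, then $\D(Q_j,Q_\gamma)\to0$.
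\end{proposition}

\begin{proof}
It is enough to argue along subsequences. We drop the index $j$ from $m$, $\delta$ and $M$. Let $B'$ be an independent Brownian motion, added to the filtration. Define a continuous martingale $B^j$ by $B_0^j=0$ and
$$dB^j_t=(\Sigma_i+\delta I)^{-1/2}\big(\one_{t\le\tau_i}\,dM_t+\sqrt\delta\,dB'_t\big),\qquad t\in J_i .$$
Its increment $Z_i$ over $J_i$ has conditional covariance $I/m$. Since $|D_i|\le\delta$, we have $\E|Z_i|^4\le c(\delta/m+m^{-2})$. By the Burkholder inequality, the martingale differences $\langle B^j\rangle_{t_{i+1}}-\langle B^j\rangle_{t_i}-I/m$ have total variance $O(\delta)$. So $\langle B^j\rangle_t\to tI$ in probability, and $B_1^j$ is bounded in $L^4$.

By the martingale central limit theorem \cite[Theorem 7.1.4]{EK}, we may assume that $(M_0,M_1,B^j)$ converges in law to a triple $(M_0,M_1,B)$, where $B$ is a Brownian motion. It is independent of $M_0$, because it remains a martingale when $M_0$ is added to its filtration. In the limit $\E[M_1\mid M_0]=M_0$, so we can write
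$$\E[M_1\mid M_0,B]=M_0+\int_0^1\bar\s\,dB .$$

Set $S_i=\Sigma_i(\Sigma_i+\delta I)^{-1/2}$. Optional stopping gives $\E[(M_{t_{i+1}}-M_{t_i})Z_i^T\mid\F_{t_i}]=S_i/m$. Let $\rho$ be elementary, and let $\rho^j$ be the same functional of $(M_0,B^j)$. For large $j$ it has a constant value $\rho^j_i$ on each $J_i$. By uniform integrability,
\begin{equation}\label{weak}
\frac1m\sum_i\E[\rho_i^j:S_i]=\E\Big[(M_1-M_0)\cdot\int_0^1\rho^jdB^j\Big]\longrightarrow\E\int_0^1\rho:\bar\s\,dt .
\end{equation}
Hence $\bar\s$ is symmetric and nonnegative, and $\bar\s\in\A$.

Next, $\Sigma_i^{1/2}\le S_i+\sqrt\delta I$, so $\Gamma(\Sigma_i^{1/2})\le\Gamma(S_i)+d\,g(\sqrt\delta)$. For an elementary $\rho\ge\eta I$, \eqref{klein} and \eqref{weak} give
$$\limsup_j\G_{m_j}(Q_j)\le\E\int_0^1\big[\Gamma(\rho)+g'(\rho):(\bar\s-\rho)\big]dt .$$
Let $\rho\to\bar\s+\eta I$ in $L^2$, and then $\eta\to0$. We obtain $\limsup_j\G_{m_j}(Q_j)\le\G(\bar\s)\le\G^*$.

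Suppose now that $\G_{m_j}(Q_j)\to\G^*$. Then $\bar\s=\s^*$. So $M_1$ and $\E[M_1\mid M_0,B]$ both have law $\mu_1$, and they are equal. For elementary $\rho$, the martingale $R^j=M-M_0-\int\rho^jdB^j$ thus satisfies $\E|R^j_1|^2\to\E\int|\s^*-\rho|^2$. By \eqref{iso} this also controls $\E\|R^j\|^2$.

Finally $M_0+\int\rho^jdB^j$ converges to $M_0+\int\rho\,dB$ for $\D$. Indeed, any finite set of coordinates converges in law with uniformly integrable squares, and the remaining ones are uniformly small by \eqref{iso}. Hence $\limsup_j\D(Q_j,Q_\gamma)^2\le c\,\E\int|\s^*-\rho|^2$, which is arbitrarily small.
\end{proof}

\section{\bf Entropy of the enlarged constraint.}\label{S4}

In this section $N=N(\kappa)$, $a_k=\kappa w_k$ and $b_k=b(a_k)$. For every $A>0$,
\begin{equation}\label{sumb}
\sum_{b_k\le A}b_k\le c_AN .
\end{equation}
We shall also use Abel's summation in the following form. If $(f_k)$ is summable and has total variation $T$, then
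\begin{equation}\label{abel}
\Big|\sum_kf_ke^{2\pi ikt}\Big|\le\frac{cT}{\dist(t,\Z)} .
\end{equation}

\subsection{A change of variables}
Let $\mathsf G=\mathcal N(0,I)^{\otimes\Z}$. For a random sequence $y$, or a subfamily of it, $H(y)$ is the entropy of its law relative to the corresponding standard Gaussian measure. If $H(y)<\infty$, then $\sup_k\E|y_k|^2<\infty$.

Let $(X,M)$ be a coupling of $P$ and $Q\in C$, with $H(P\mid\W)<\infty$. Write $\xi_k=\xi_k(X)$ and $\zeta_k=\xi_k(M)$, and set
$$y_k=\sqrt{1+a_k}\,\xi_k,\qquad z_k=b_k\zeta_k,\qquad\Phi(y,z)=\E\langle y,z\rangle-H(y)-\frac12\E|z|^2 .$$
The series $\langle y,z\rangle=\sum_ky_k\cdot z_k$ converges in $L^1$, since $\sum b_k<\infty$. Comparing the Gaussian measures with variances $1$ and $1/(1+a_k)$ gives
$$H(\xi)+\frac12\E\sum_ka_k|\xi_k|^2=H(y)+\frac d2\sum_k\log(1+a_k).$$
Expand the square and use \eqref{iso}. We get the identity
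\begin{equation}\label{id}
H(\xi)+\frac12\E\sum_ka_k|\xi_k-\zeta_k|^2=\frac{Nv}2+\frac d2\sum_k\log(1+a_k)-\Phi(y,z).
\end{equation}
The first two terms on the right are the same for all $Q\in C$. In view of Lemma \ref{RV} and \eqref{Istar}, we must show that the best value of $\Phi$ is $(\G^*+o(1))N$.

For a single $\R^d$-valued coordinate and $U>0$, we have
$$y\cdot z\le\frac U{2(1+U)}|y|^2+\frac{1+U}{2U}|z|^2 .$$
The variational formula for the entropy then gives
\begin{equation}\label{one}
\Phi(y,z)\le\frac{\E|z|^2}{2U}+\frac d2\log(1+U).
\end{equation}

\subsection{The lower bound}

\begin{proposition}\label{lower}
There is a sequence $R(m)\to0$ such that, for each $m$,
$$\limsup_{\kappa\to\infty}\ \sup\big\{\Phi(y,z)/N-\G_m(Q)\big\}\le R(m).$$
The supremum is over all $Q\in C$ and all $y$ of finite entropy, coupled in any way with $M\sim Q$.
\end{proposition}

\begin{proof}
Fix $A$ and $m$, and keep the notation of Subsection \ref{S33}. Terms $O(\cdot)$ and $o(\cdot)$ refer to $\kappa\to\infty$. They may depend on $A$ and $m$, but are uniform in $Q$ and $y$.

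\smallskip
\emph{Step 1: frequency bands.} Entropy relative to a product measure is superadditive. So $\Phi$ is at most the sum of its values on the groups of any partition of the modes.

For the modes with $b_k>A$, use \eqref{one} with $U=b_k^2$. By Lemma \ref{RV} they contribute at most $(R_1(A)+o(1))N$, where
$$R_1(A)=\Big[\Big(v+\frac d2\log(1+b^2)\Big)\one_{b>A}\Big]\xrightarrow[A\to\infty]{}0 .$$
Choose $K=K(\kappa)$ with $\sum_{|k|>K}b_k\le1$. By \eqref{one} with $U=b_k$, the modes with $|k|>K$ contribute $O(1)$.

Group the remaining modes into bands $\{k:\beta-\delta<b_k\le\beta\}$, where $\beta\in\delta\mathbb N$. The number of bands does not depend on $\kappa$. In Steps 2 and 3 we fix one band, and all sums over $k$ are restricted to it. Write $\Phi_\beta$ for its contribution, and $n_\beta=\sum b_k$.

\smallskip
\emph{Step 2: a Gaussian bound with a variable coefficient.} Define
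$$Y(t)=\sum\sqrt{b_k}\,y_ke_k(t),\qquad f(t)=\sum\sqrt{b_k}\,\zeta_ke_k(t)=\int_0^1\kk(t-s)\,dM_s ,$$
where $\kk(t)=\sum\sqrt{b_k}\,e^{2\pi ikt}$. Then $\sum y_k\cdot z_k=\int Y\cdot f$ and $\int\kk^2=n_\beta$.

Let $\vartheta(t)$ be a step function with positive definite values, and put $T(t)=\beta(\beta I+\vartheta(t))^{-1}$, so that $T<I$. Pointwise in $t$,
$$Y\cdot f\le\frac1{2\beta}Y\cdot TY+\frac12f\cdot(\beta I+\vartheta)f .$$
The map $\mathsf K:y\mapsto Y/\sqrt\beta$ is a contraction into $L^2([0,1],\R^d)$. The function $F(x)=-\log(1-x)$ is convex and vanishes at $0$. Jensen's inequality, applied to each eigenvector of $\mathsf K^*T\mathsf K$, gives
\begin{align*}
\log\int\exp\Big(\frac1{2\beta}\int Y\cdot TY\Big)d\mathsf G&=\frac12\tr F(\mathsf K^*T\mathsf K)\\
&\le\frac12\tr\mathsf K^*F(T)\mathsf K=n_\beta\int_0^1\Lambda(\vartheta(t))\,dt,
\end{align*}
where $\Lambda(\vartheta)=\frac1{2\beta}\tr\log(I+\beta\vartheta^{-1})$.

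Now let $\vartheta$ be random, with values in a finite set $\Theta$ of step functions. It may depend on $(y,M)$ in any way. The maximum over $\Theta$ of $\frac1{2\beta}\int Y\cdot TY-n_\beta\int\Lambda(\vartheta)$ is a function of $y$ whose exponential has $\mathsf G$-integral at most $\#\Theta$. Apply the variational formula for the entropy to this function. By \eqref{iso} we also have
$$\beta\,\E\int|f|^2-\sum\E|z_k|^2=v\sum b_k(\beta-b_k)\le\delta vn_\beta .$$
We obtain
\begin{equation}\label{band}
\Phi_\beta\le\frac12\E\int f\cdot\vartheta f+n_\beta\,\E\int\Lambda(\vartheta)+\frac{\delta vn_\beta}2+\log\#\Theta .
\end{equation}

\smallskip
\emph{Step 3: choice of $\vartheta$.} There is a measurable map $\Sigma\mapsto\vartheta_\Sigma>0$ on nonnegative matrices, with finite range, such that
\begin{equation}\label{choice}
\frac12\vartheta_\Sigma:\Sigma+\Lambda(\vartheta_\Sigma)\le\frac1\beta\tr\varphi(\beta\Sigma^{1/2})+\delta(1+\tr\Sigma).
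\end{equation}
Indeed, if $\tr\Sigma>d/\delta^2$ we take $\vartheta_\Sigma=\delta I$ and use $\Lambda(\delta I)\le d/(2\delta)$. The other matrices form a compact set. At each of them, \eqref{dual} applied to the eigenvalues gives a choice with strict inequality. This choice remains valid in a neighborhood, and finitely many neighborhoods cover the set.

Let $J'_i$ be the interval with the same center as $J_i$ and length $(1-\delta^2)/m$. Set $\vartheta(t)=\vartheta_{\Sigma_i}$ if $t\in J_i'$ and $\tau_i=t_{i+1}$. Set $\vartheta(t)=\delta I$ otherwise. The finite set $\Theta$ does not depend on $\kappa$ or $Q$. By \eqref{bad}, the set of times in the second case has expected measure at most $(1+v)\delta^2$. Hence
$$\E\int\Lambda(\vartheta)\le\frac1m\sum_i\E\Lambda(\vartheta_{\Sigma_i})+\frac d2(1+v)\delta .$$

For $t\in J_i'$, on the event $\{\tau_i=t_{i+1}\}$, we have $f=f_i+f_i'$ with
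$$f_i(t)=\int_{t_i}^{\tau_i}\kk(t-s)\,dM_s,\qquad f_i'(t)=\int_{[0,1]\setminus J_i}\kk(t-s)\,dM_s .$$
The coefficients of $\kk$ have total variation at most $4\sqrt A$. So \eqref{abel} gives $\E|f'_i(t)|^2=O(1)$ on $J_i'$. Since $\Sigma_i$ is $\F_{t_i}$-measurable, It\^o's isometry gives
$$\E\int_0^1f_i\cdot\vartheta_{\Sigma_i}f_i\,dt=\frac{n_\beta}m\,\E[\vartheta_{\Sigma_i}:\Sigma_i].$$
By positivity we may drop the event $\{\tau_i=t_{i+1}\}$. Therefore
$$\E\int f\cdot\vartheta f\le\delta vn_\beta+\frac{n_\beta}m\sum_i\E[\vartheta_{\Sigma_i}:\Sigma_i]+O(\sqrt N).$$
Insert these two bounds in \eqref{band}, and use \eqref{choice} and \eqref{bad}. With $c$ depending only on $d$ and $v$,
$$\Phi_\beta\le\frac{n_\beta}{\beta m}\sum_i\E\tr\varphi(\beta\Sigma_i^{1/2})+c\,\delta n_\beta+o(N).$$

\smallskip
\emph{Step 4: summation.} By concavity, $\frac{b_k}\beta\varphi(\beta s)\le\varphi(b_ks)$ when $b_k\le\beta$. The functions $s\mapsto N^{-1}\sum_{b_k\le A}\varphi(b_ks)$ vanish at $0$ and are $c_A$-Lipschitz by \eqref{sumb}. By Lemma \ref{RV} they converge to
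$$g_A(s)=[\varphi(bs)\one_{b\le A}]\le g(s).$$
They are thus at most $g(s)+o(1)(1+s^2)$, uniformly in $s$. Summing over the bands and using \eqref{bad} once more,
$$\Phi(y,z)/N\le\G_m(Q)+R_1(A)+c\,c_Am^{-1/4}+o(1).$$
Take $R(m)=\inf_A\{R_1(A)+c\,c_Am^{-1/4}\}$.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{upper}
$\limsup_{\kappa\to\infty}V(\kappa)/N(\kappa)\le I^*_\gamma$.
\end{proposition}

\begin{proof}
Let $M=M^*$ and $\s=\s^*$. We construct a sequence $y$, and then define $X$ by $X_0=M_0$ and $\xi_k(X)=y_k/\sqrt{1+a_k}$. Put
$$H_0(y)=H\big(\Law(M_0,y)\mid\mu_0\otimes\mathsf G\big),$$
and let $\Phi_0$ be $\Phi$ with $H_0$ in place of $H$. If $H_0(y)<\infty$, then $X$ is a well defined continuous process and $H(\Law X\mid\W)=H_0(\xi)$. The identity \eqref{id} holds with $H_0$ and $\Phi_0$. So it suffices to achieve
\begin{equation}\label{goal}
\liminf_{\kappa\to\infty}\Phi_0(y,z)/N\ge\G^*-\eta,\qquad\kappa\,\E|\mm(X)-\mm(M)|^2=O(1),
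\end{equation}
for any given $\eta>0$.

\smallskip
\emph{Step 1: a local Gaussian filter.} Fix $A$, and set $b'_k=b_k\one_{b_k\le A}$ and $z'_k=b_k'\zeta_k$. Let $\rho\ge0$ be elementary, equal to $\rho_i$ on $J_i$ for some $m$. The functions
$$e_{ik}(t)=\sqrt m\,e_k(m(t-t_i))\one_{J_i}(t)$$
form an orthonormal basis of $L^2[0,1]$. Define
$$u=\sum_{i,k}\big(r(b'_{mk}\rho_i)-I\big)\Big(\int e_{ik}\,dB\Big)e_{ik},\qquad\tilde y_k=\int e_k\,dB+\int e_ku\,dt .$$
Since $0\le r(s)-1\le s$, we have $\E\int|u|^2=O(N)$.

In the basis $(e_{ik})$, the coordinates of $dB+u\,dt$ are $r(b'_{mk}\rho_i)\int e_{ik}dB$. Given $M_0$ and $B$ up to time $t_i$, those of block $i$ are independent centered Gaussian vectors. The chain rule and the convexity of entropy give
\begin{equation}\label{ent}
H_0(\tilde y)\le\E\int_0^1m\sum_k\tr h\big(r(b'_{mk}\rho_t)\big)\,dt .
\end{equation}

Next we compute $\E\langle\tilde y,z'\rangle$. The term $\int e_kdB$ contributes $(\sum b'_k)\,\E\int\tr\s$. For the other term, view $z'$ as the function
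$$z'(t)=\int_0^1\kk(t-s)\,dM_s,\qquad\kk(t)=\sum_kb'_ke^{2\pi ikt}.$$
We compare it with $z''=\sum_{i,k}b'_{mk}(\int e_{ik}dM)e_{ik}$. For $t\in J_i$,
$$z''(t)=\int_{J_i}\sum_{l=0}^{m-1}\kk\Big(t-s+\frac lm\Big)dM_s .$$
For $s\in J_i$, the difference of the two kernels only involves values $\kk(t'-s)$ with $t'\notin J_i$ modulo $1$. Its squared $L^2(dt)$ norm is $O(N)$ uniformly in $s$. By \eqref{abel} it is $O(1)$ for each fixed $s$ outside the grid. Since $\E|\s_s|^2$ is integrable, dominated convergence gives $\E\int|z'-z''|^2=o(N)$. Hence, by It\^o's isometry,
$$\E\int u\cdot z'=\E\int u\cdot z''+o(N)=\E\int_0^1m\sum_kb'_{mk}\big(r(b'_{mk}\rho_t)-I\big):\s_t\,dt+o(N).$$

The sequence $b'$ has total variation at most $4A$. So, here and in \eqref{ent}, we may replace $m\sum_k$ evaluated at $b'_{mk}$ by $\sum_k$ evaluated at $b'_k$, at a cost $O(1)$. We obtain
$$\Phi_0(\tilde y,z')\ge\E\int_0^1\sum_k\Big\{b'_k\,r(b'_k\rho):\s-\tr h\big(r(b'_k\rho)\big)-\frac12b_k'^2|\s|^2\Big\}dt-o(N).$$
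If $\s$ is replaced by $\rho$, the expression in braces equals $\tr\varphi(b'_k\rho)$. This replacement changes it by at most $c(1+A)b'_k(1+|\rho|+|\s|)|\s-\rho|$. By \eqref{sumb} and Lemma \ref{RV}, there is a constant $c'_A$ such that
$$\liminf_{\kappa\to\infty}\frac{\Phi_0(\tilde y,z')}N\ge\E\int\tr g_A(\rho)-c'_A\,\E\int(1+|\rho|+|\s|)|\s-\rho| .$$
Now $g_A\uparrow g$ as $A\to\infty$. Choosing $A$ large, and then $\rho$ close to $\s$, makes the right hand side at least $\G^*-\eta$.

\smallskip
\emph{Step 2: the low modes.} Let $\hat y_k=\tilde y_k$ if $b_k\le A$. For the finitely many other modes, let $\hat y_k=z_k+Z_k$, where the $Z_k$ are new independent standard Gaussian vectors. Then
$$H_0(\hat y)\le H_0(\tilde y)+\frac12\sum_{b_k>A}\E|z_k|^2 ,$$
and therefore $\Phi_0(\hat y,z)\ge\Phi_0(\tilde y,z')$.

\smallskip
\emph{Step 3: the mean.} Let $(\psi_k)$ be the coefficients of $\frac12-t=\sum_{k\ge1}\frac{\sin2\pi kt}{\pi k}$ in the basis $(e_k)$. Set
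$$s_\kappa^2=\sum_k\frac{\psi_k^2}{1+a_k},\qquad\nu_k=\frac{\psi_k}{s_\kappa\sqrt{1+a_k}} .$$
Thus $\nu$ is a unit vector. With the notation $y_\nu=\sum\nu_ky_k$, we have $\mm(X)=s_\kappa y_\nu$.

Define $y$ by keeping the part of $\hat y$ orthogonal to $\nu$ and setting
$$y_\nu=\mm(M)/s_\kappa+\kappa^{-1/2}Z,$$
with a new standard Gaussian vector $Z$. The second requirement in \eqref{goal} then holds. Superadditivity and the chain rule give
$$H_0(y)\le H_0(\hat y)-H(\hat y_\nu)+\frac12\E|\mm(M)/s_\kappa|^2+d\,h(\kappa^{-1/2}).$$
Consequently
$$\Phi_0(y,z)\ge\Phi_0(\hat y,z)-\Phi(\hat y_\nu,z_\nu)-\frac12\E|\mm(M)/s_\kappa-z_\nu|^2-d\,h(\kappa^{-1/2}).$$
Since $\E|z_\nu|^2=O(\kappa)$, \eqref{one} with $U=\kappa$ shows that $\Phi(\hat y_\nu,z_\nu)\le c\log\kappa$. Also $h(\kappa^{-1/2})\le c\log\kappa$. Both bounds are $o(N)$.

For the remaining term,
$$\frac{\mm(M)}{s_\kappa}-z_\nu=\frac1{s_\kappa}\int_0^1\psi^\kappa\,dM,\qquad\psi^\kappa(t)=\sum_{k\ge1}\frac{\sin2\pi kt}{\pi k(1+a_k)} .$$
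The partial sums of $\sum\sin(2\pi kt)/k$ are uniformly bounded, and $1/(1+a_k)$ is monotone. So $\psi^\kappa$ is uniformly bounded. It tends to $0$ in $L^2$, and hence $\E|\int\psi^\kappa dM|^2\to0$. Moreover $a_k\le1$ for $|k|>2N$, so $s_\kappa^2\ge c/N$. The remaining term is therefore $o(N)$, and \eqref{goal} is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{entropy}]
Let $\kappa_j\to\infty$, and let $P_j$ be as in (2). Such sequences exist. Choose $Q_j\in C$ and couplings $(X,M)$ of $P_j$ and $Q_j$ with $\kappa_j\E\|X-M\|^2\le\kappa_j\D(P_j,C)^2+1$.

We have $H(P_j\mid\W)\ge H(\xi)$. Use \eqref{id}, Lemma \ref{RV} and Proposition \ref{lower}. If $m_j\to\infty$ slowly enough, they give
$$\frac1{N(\kappa_j)}\Big(H(P_j\mid\W)+\frac{\kappa_j}2\D(P_j,C)^2\Big)\ge\frac v2+\frac d{2\gamma}-\G_{m_j}(Q_j)-o(1).$$
By Proposition \ref{compact} and \eqref{Istar}, the right hand side is at least $I^*_\gamma-o(1)$. By Proposition \ref{upper}, the left hand side is at most $I_\gamma^*+o(1)$.

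This proves (1), and it shows that $\G_{m_j}(Q_j)\to\G^*$. Hence $\D(Q_j,Q_\gamma)\to0$. Finally $\D(P_j,Q_j)^2=O(N(\kappa_j)/\kappa_j)\to0$, which proves (2).
\end{proof}

\section{\bf Deviation bounds and the conditional principle.}\label{S5}

We now work under the assumptions of Theorem \ref{main}. Set
$$K=(\log n)^\theta,\qquad\omega_n^2=\sum_{|k|>K}w_k .$$
Then $\omega_n=o(\ep_n)$. By (H$_\gamma$), $\omega_n$ is larger than some negative power of $\log n$.

\begin{lemma}\label{sample}
Let $Q\in C$, and let $Q'$ be a probability measure with $Q'\le Q/(1-\eta_n)$, where $\eta_n=O(n^{-1/10})$. The empirical measure $L'_n$ of an $n$-sample of $Q'$ satisfies $\E\,\D(L'_n,Q)^2\le c\,\omega_n^2$, with $c$ independent of $Q$ and $Q'$.
\end{lemma}

\begin{proof}
The Burkholder and Minkowski inequalities give $\sup_{Q\in C}\E_Q\|M\|^p<\infty$. Let $\Pi$ be the projection of $\mathcal H$ on the coordinates $x_0$, $\mm$ and $\xi_k$ for $|k|\le K$. Its rank is $O(K)$.

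Put $R=\exp((\log n)^{(1-\theta)/2})$. The ball of radius $R$ in the range of $\Pi$ has a $1/R$-net of cardinality $(3R^2)^{O(K)}=n^{o(1)}$. Let $\Upsilon(x)$ be a nearest point of the net to $\Pi x$ if $\|\Pi x\|\le R$, and $0$ otherwise. Under both $Q$ and $Q'$,
$$\E\|M-\Upsilon(M)\|^2\le c\,(\omega_n^2+R^{-2}+R^{2-p})\le c\,\omega_n^2 .$$
The images of $L'_n$ and $Q$ by $\Upsilon$ live on a set of diameter at most $2R$. Their expected total variation distance is at most $n^{-1/2+o(1)}+\eta_n$. So their expected squared Wasserstein distance is $o(\omega_n^2)$. The triangle inequality concludes.
\end{proof}

Let $\lambda_n=(\omega_n/\ep_n)^{1/2}$, which tends to $0$, and $\ep'_n=(1-\lambda_n)\ep_n$.

\begin{proposition}\label{sanov}
For large $n$, $\ \W^{\otimes n}(L_n\in C^{\ep_n})\ge\exp\big(-n\,(H(C^{\ep'_n}\mid\W)+c)\big)$.
\end{proposition}

\begin{proof}
For $\kappa=n^{1/10}$ we have $N(\kappa)/\kappa\le(2K+1)/\kappa+\omega_n^2=O(\omega_n^2)$. By Theorem \ref{entropy}, an almost minimizer for $V(\kappa)$ lies in $C^{\ep'_n}$ and has entropy $o(\kappa)$. So we can choose $P\in C^{\ep'_n}$ with
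$$H:=H(P\mid\W)\le H(C^{\ep'_n}\mid\W)+1\le n^{1/10}.$$
Choose $Q\in C$ and a coupling $(X,M)$ with $\E\|X-M\|^2\le(1-\frac34\lambda_n)^2\ep_n^2$. Let $\Lambda=\log^+(dP/d\W)$, so that $\E\Lambda(X)\le H+1$.

Condition the coupling on the event $\{\Lambda(X)\le n^{1/5},\ \|X-M\|^2\le n^{1/5}\}$. Its complement has probability $\eta_n=O(n^{-1/10})$. Let $(X'_i,M'_i)_{i\le n}$ be a sample of the conditioned law. By Chebyshev's inequality, with probability tending to $1$,
$$\frac1n\sum_i\Lambda(X'_i)\le\frac{H+1}{1-\eta_n}+n^{-1/4}\le H+c,$$
$$\frac1n\sum_i\|X'_i-M'_i\|^2\le\frac{(1-\frac34\lambda_n)^2\ep_n^2}{1-\eta_n}+n^{-1/4}\le\Big(1-\frac{\lambda_n}2\Big)^2\ep_n^2 .$$
Since $\omega_n=o(\lambda_n\ep_n)$, Lemma \ref{sample} shows that the empirical measure of the $M'_i$ is within $\lambda_n\ep_n/2$ of $Q$, again with probability tending to $1$.

Thus, with probability at least $1/2$, the empirical measure of the $X'_i$ belongs to $C^{\ep_n}$ and $\sum_i\Lambda(X'_i)\le n(H+c)$. The law of $X'_1$ has density at most $e^\Lambda/(1-\eta_n)$ with respect to $\W$. Hence
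$$\W^{\otimes n}(L_n\in C^{\ep_n})\ge\tfrac12(1-\eta_n)^ne^{-n(H+c)} .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We start with Csisz\'ar's argument \cite{Csi}. Let $\Omega_n\subseteq\{L_n\in C^{\ep_n}\}$ be a symmetric event of positive probability. Let $P_n$ be the law of $X_1$ given $\Omega_n$. It is the conditional mean of $L_n$. Since $\D^2$ is jointly convex and $C$ is stable under mixtures, $P_n\in C^{\ep_n}$. Superadditivity of entropy gives
\begin{equation}\label{csi}
H(P_n\mid\W)\le-\frac1n\log\W^{\otimes n}(\Omega_n).
\end{equation}
With $\Omega_n=\{L_n\in C^{\ep_n}\}$, this and Proposition \ref{sanov} prove \eqref{dev}.

The function $\phi(t)=H(C^{\sqrt{2t}}\mid\W)$ is convex and nonincreasing. It is finite for $t>0$, because $V(\kappa)=o(\kappa)$. Also $V(\kappa)=\inf_{t\ge0}\{\phi(t)+\kappa t\}$. Let $-\kappa_n$ be a subgradient of $\phi$ at $\ep_n'^2/2$. Then
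\begin{equation}\label{mult}
H(C^{\ep'_n}\mid\W)+\frac{\kappa_n}2\ep_n'^2=V(\kappa_n).
\end{equation}
Since $V$ is unbounded and $\phi(t)\ge V(\kappa)-\kappa t$ for every $\kappa$, we have $\phi(t)\to\infty$ as $t\to0$. Hence $V(\kappa_n)\to\infty$ and $\kappa_n\to\infty$.

Suppose now that the probability of $\Omega_n$ given $\{L_n\in C^{\ep_n}\}$ is bounded below, at least along a subsequence. By \eqref{csi}, Proposition \ref{sanov} and \eqref{mult},
$$H(P_n\mid\W)+\frac{\kappa_n}2\D(P_n,C)^2\le H(C^{\ep'_n}\mid\W)+c+\frac{\kappa_n}2\ep_n^2\le(1+o(1))V(\kappa_n).$$
Theorem \ref{entropy} gives $\D(P_n,Q_\gamma)\to0$. The choice $\Omega_n=\{L_n\in C^{\ep_n}\}$ settles the case $q=1$.

Let $F$ be bounded and continuous on $\mathcal H$, let $\eta>0$, and take
$$\Omega_n=\Big\{L_n\in C^{\ep_n},\ \int F\,dL_n>\int F\,dQ_\gamma+\eta\Big\}.$$
For this event $\int F\,dP_n\ge\int F\,dQ_\gamma+\eta$. So its conditional probability must tend to $0$. The same holds for $-F$, and therefore $\int F\,dL_n\to\int F\,dQ_\gamma$ in conditional probability. By exchangeability, the conditional law of $(X_1,\ldots,X_q)$ converges narrowly to $Q_\gamma^{\otimes q}$. Second moments converge by the case $q=1$. This gives the Wasserstein convergence.
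\end{proof}

\section{\bf Examples.}\label{S6}

\subsection{Sobolev norms}
Let $\varsigma<1/2$, $w_0=1$ and $w_k=|2\pi k|^{2\varsigma-2}$. Then \eqref{norm} measures the two end points and the periodic Sobolev norm of order $\varsigma$ of the bridge. Here $\gamma=1/(2-2\varsigma)$.

\begin{corollary}
As $\ep\to0$,
$$H(C^\ep\mid\W)\sim(1-\gamma)\Big(\frac{\gamma I^*_\gamma}{\sin\pi\gamma}\Big)^{\frac1{1-\gamma}}\Big(\frac{2\gamma}{\ep^2}\Big)^{\frac\gamma{1-\gamma}} .$$
If $\mu_1$ has a moment of order $p>2$, Theorem \ref{main} applies with $\ep_n=(\log n)^{-\alpha}$ for every $0<\alpha<\frac12-\varsigma$. In particular, for the $L^2$ norm ($\varsigma=0$),
$$\log\W^{\otimes n}(L_n\in C^{\ep_n})\sim-\frac{n\,(I^*_{1/2})^2}{8\,\ep_n^2} .$$
\end{corollary}

\begin{proof}
Comparison with an integral gives $N(\kappa)\sim\gamma\kappa^\gamma/\sin\pi\gamma$. By convex duality, $H(C^\ep\mid\W)=\sup_\kappa\{V(\kappa)-\kappa\ep^2/2\}$. The first formula follows from Theorem \ref{entropy}. Since $\sum_{|k|>K}w_k$ is of order $K^{2\varsigma-1}$, condition \eqref{speed} holds for $\theta$ close to $1$. The last formula follows from \eqref{dev}.
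\end{proof}

When $\mu_0=\mu_1=\delta_0$ we have $I^*_{1/2}=d$. We recover the classical small ball exponent $d^2/(8\ep^2)$ in $L^2$.

\subsection{Bass martingales}
Take $w_k=(1+|k|)^{-1}\log^{-2}(2+|k|)$. This norm is stronger than all the previous ones, and $\gamma=1$. The functional $2I_1(Q)=\E_Q\int_0^1|\s_t-I|^2dt$ is the one that defines the stretched Brownian motion in \cite{BBHK}. Since $\sum_{|k|>K}w_k$ is of order $1/\log K$, Theorem \ref{main} gives the following.

\begin{corollary}
Assume that $\mu_1$ has a moment of order $p>2$, that $\ep_n\to0$, and that $\ep_n^2\log\log n\to\infty$. Given $L_n\in C^{\ep_n}$, the Brownian particles $X_1,\ldots,X_q$ converge in law to independent stretched Brownian motions from $\mu_0$ to $\mu_1$.
\end{corollary}

For a thin set of finite entropy, the limit in \cite{CG} is the same for all admissible enlargements. This is no longer true here.

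\begin{proposition}
Let $d=1$ and $\mu_0=\delta_0$. If $\mu_1$ is neither Gaussian nor $\delta_0$, then $Q_\gamma\ne Q_1$ for every $\gamma<1$.
\end{proposition}

\begin{proof}
For $\gamma=1$ we have $\G(\s)=\E[M_1B_1]$. So $Q_1$ is the law of $\E[f(B_1)\mid B_t]$, where $f$ is nondecreasing and $f(B_1)\sim\mu_1$. Its volatility $\s_t$ is a nonnegative martingale on $[0,1)$.

Suppose that $Q_\gamma=Q_1$ for some $\gamma<1$. Let $\chi$ be bounded, with $\int_0^1\chi=0$. Run each time element $dt$ in time $(1+\eta\chi(t))dt$. This gives an element of $C$, for which the expected integral of $g$ is
$$\int_0^1(1+\eta\chi)\,\E\,g\big(\s_t/\sqrt{1+\eta\chi}\big)\,dt .$$
The derivative at $\eta=0$ must vanish. We may differentiate under the integral because $0\le sg'(s)\le g(s)$. So $\E\,G(\s_t)$ is constant for almost every $t$, where
$$G(s)=g(s)-\frac s2g'(s)=[\log r(bs)]=[\operatorname{arsinh}(bs/2)].$$
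This function is strictly concave. By Jensen's inequality the martingale $\s$ is constant. Then $\mu_1$ is Gaussian or $\delta_0$, a contradiction.
\end{proof}

\subsection{Specific relative entropy}
Define $I_0$ as $I_\gamma$, with $\ell_0=h$. Our last result shows that relative entropy minimization, in Gantert's form, is the conditional limit for very weak norms.

\begin{proposition}
Assume that $I_0$ is not identically infinite on $C$. As $\gamma\to0$, $Q_\gamma$ converges narrowly in $M_1(E)$ to the unique minimizer of $I_0$ on $C$.
\end{proposition}

\begin{proof}
Let $h_a(s)$ be the minimum in \eqref{cost}. Then $\ell_\gamma$ is the average of $(1+a)h_a/a$ for the probability measure $\frac{\sin\pi\gamma}\pi\frac{a^{-\gamma}}{1+a}da$, which escapes to infinity as $\gamma\to0$. We have $h_a\uparrow h$ as $a\to\infty$. Also $h_a(s)\le\frac a2(s-1)^2\le a\,h(s)$. So $0\le\ell_\gamma\le2h$ and $\ell_\gamma\to h$. The concave functions $s^2/2-\ell_\gamma(s)$ therefore converge to $\frac12+\log s$, in $C^1$ on compact subsets of $(0,\infty)$.

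Let $\s$ be a weak limit in $L^2$ of the maximizers $\s^*_\gamma\in\A$. We claim that $\s$ maximizes $\E\int\log\det\s$ on $\A$. To bound the values of $\s^*_\gamma$ from above, use \eqref{klein} for these concave functions, with a bounded $\rho\ge\eta I$, and let $\rho\to\s+\eta I$ and $\eta\to0$. To bound them from below, use dominated convergence for any competitor with a finite value. Such a competitor exists, by the projection argument of Proposition \ref{limit}. The claim follows, and $\s$ is unique by strict concavity.

Suppose that the terminal law of $\s$ is not $\mu_1$, and let $\s'$ be as in the proof of Lemma \ref{sat}. Define $\s^\eta\in\A$ as follows. It equals $\s$ until time $1-2\eta$, then runs the rest of $\s$ in time $\eta$, and finally runs $\s'$ in time $\eta$. For $\s>0$ and $S\ge0$ we have $\det(\s+S)\ge(1+|S|/|\s|)\det\s$. So replacing $\s$ by $(\s+\s^\eta)/2$ increases the value by at least
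$$-2d\eta\log2+\E\int_{1-\eta}^1\log\big(1+|\s_t^\eta|/|\s_t|\big)\,dt .$$
Take $t$ uniform in $[1-\eta,1]$. Then $\sqrt\eta\,|\s_t|\to0$ in probability, while $\sqrt\eta\,|\s^\eta_t|$ has a fixed law different from $\delta_0$. So the increase is positive for small $\eta$, a contradiction.

Thus $\E\int|\s|^2=v=\E\int|\s^*_\gamma|^2$, and $\s_\gamma^*\to\s$ strongly. By Doob's inequality the martingales converge uniformly in time, in $L^2$. The limit is the unique minimizer of $I_0$ on $C$, exactly as in Proposition \ref{limit}.
\end{proof}

\end{document}
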